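\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\Cinf}{C^{\infty}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\sob}{\mathsf{H}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
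\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Dirichlet--Hadamard states by time averaging]
{Dirichlet--Hadamard states by time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81T20, 35A21, 35L20}
\keywords{Hadamard states, timelike boundary, energy estimates,
Hilbert transform}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Contini and Strohmaier that the
Klein--Gordon field with Dirichlet boundary condition has a pure quasi-free
Hadamard state on every globally hyperbolic spacetime with timelike boundary.
Averaging the conserved symplectic form over a time interval and applying
Plancherel's theorem in time produces an explicit quasi-free state. We
estimate its $b$-wave-front set by commuting a Hilbert transform along a
timelike flow through the equation, and purification can only shrink that set.
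The proof needs no deformation of the metric, no spectral theory of the
Dirichlet Laplacian, no pseudo-differential calculus and no microlocal elliptic
regularity.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The two-point function of a Hadamard state has to meet three demands at once.
It must be positive, its antisymmetric part is prescribed, and its
singularities must have positive frequency \cite{Ra}. For the Klein--Gordon
operator
\[
  P=\Box_g+V
\]
with Dirichlet condition on a timelike boundary, Contini and Strohmaier
\cite{CS} expressed the third demand as the inclusion
$\WF_b(\Phi)\subset\tilde V^+\bar M$. Here $\Phi$ is the one-particle
distribution of the state and $\tilde V^+\bar M$ is the compressed future cone.
They proved that such states always exist. Our aim is to obtain their theorem by
elementary means, from three observations.

The first is that a state can be written down on the given spacetime. The
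symplectic form of two solutions is an integral over a Cauchy surface which does
not depend on time, so we may average it in time. The average has the form
$2\int (D_t u)\,v$, where $u,v$ are the solutions multiplied by an explicit
weight $c$, compactly supported in time. Splitting the Fourier integral in $t$
at frequency zero gives the two-point function
\begin{equation}\label{eq:formula}
  \omega_2(f,h)=2\int_0^\infty\!\!\int_{\bar\Sigma}\tau\;
  \hat{cG_Df}(\tau)\;\hat{cG_Dh}(-\tau)\de\mu\de\tau ,
\end{equation}
where $G_D$ is the Dirichlet Pauli--Jordan propagator. Positivity and the
commutation relations hold exactly. The standard purification of this state
decreases $\|\Phi(f)\|$ for every $f$, so it cannot enlarge the wave-front set.

The second is that the sign of the frequency can be followed with an operator in
one variable. Let $X$ be a future timelike vector field tangent to the boundary,
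and let $\Pi$ cut off to negative frequencies along the flow of $X$. Then $\Pi$
preserves the Dirichlet condition. It is essentially a Hilbert transform, so its
commutator with $P$ is smoothing in the direction of $X$. The energy estimate
then shows that sources of positive frequency produce solutions of positive
frequency.

The third is that $\tilde V^+\bar M$ is the cone dual to these vector fields
$X$, also over the boundary. Letting $X$ vary therefore excludes past-directed,
spacelike and normal singularities by one and the same argument.

We arrive at the main theorem of \cite{CS} (Theorem (A) and Theorem 7.1 there).
The terms are defined in Section~\ref{sect:setting}.

\begin{theorem*}[A]
Let $\bar M$ be a globally hyperbolic spacetime with timelike boundary and
$V\in\Cinf(\bar M;\R)$. The Dirichlet field algebra of $P=\Box_g+V$ has a pure,
quasi-free Dirichlet--Hadamard state.
\end{theorem*}

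The Cauchy surfaces need not be compact, and $V$ is subject to no bound or sign
condition. Besides the geometry and the propagators needed to state the theorem,
we use four textbook results: the Fock construction, the basic energy
inequality, the $\sob^2$ estimate for the elliptic Dirichlet problem, and
Peetre's theorem on non-characteristic boundaries.

\subsection*{Comparison with existing literature}

The theorem and the definition of a Dirichlet--Hadamard state are due to
\cite{CS}, which builds on the Hilbert-space-valued wave-front sets of
\cite{SVW}. The proof in \cite{CS} analyses the ground state of an ultrastatic
model and transports it by the deformation argument of Fulling, Narcowich and
Wald \cite{FNW}. The transport rests on a microlocal partition of unity in the
$b$-calculus and on microlocal elliptic regularity under the
Lopatinskij--Shapiro condition. We take from that paper the idea that a
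frequency splitting, together with well-posedness, can replace the propagation of
singularities. Formula \eqref{eq:formula} removes the model and the deformation,
and the operators $\Pi$ replace both microlocal tools. For Robin conditions,
Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ} obtain states by deformation
and the Melrose--Sj\"ostrand theorem, under additional geometric hypotheses.

Without a boundary, deformation can be avoided by using pseudo-differential
operators \cite{GW}, or by using the Feynman parametrices of \cite{DH} and
correcting the smooth errors \cite{FS}. Smearing in time is the basis of the
states of Olbermann \cite{Ol} and of Brum and Fredenhagen \cite{BF}, which were
shown there to be Hadamard on static or cosmological backgrounds. Dividing a
time average into two frequency half-lines is familiar from Fewster's quantum
energy inequality \cite{Fe}. We have not found \eqref{eq:formula} in the
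literature. The purification in Lemma~\ref{lem:pure} is that of Chmielowski
\cite{Ch} and Verch \cite[Section 2]{Ve}; see also \cite{AM}. That the Hilbert
transform commutes with smooth functions up to a smooth kernel is classical.

\subsection*{Conventions}
\begin{itemize}
\item The metric has signature $(+,-,\dots,-)$ and
$\Box_g=\operatorname{div}_g\operatorname{grad}_g$. We write $M$ for the
interior of $\bar M$ and $n=\dim M$.
\item Scalar products $(\cdot,\cdot)$ are linear in the second argument, and
$\langle f,h\rangle=\int fh\de\vol_g$ is bilinear.
\item We put $D_t=-\im\partial_t$ and
$\hat u(\tau)=(2\pi)^{-1/2}\int e^{-\im t\tau}u(t)\de t$. The spatial variable
is usually suppressed.
\item Compact subsets of $\bar M$ may meet $\partial M$; this applies to
$\Cinf_c$, $L^2_\loc$ and $\sob^k_\loc$. A set is bounded in $\sob^k_\comp$ if
it is bounded in $\sob^k_\loc$ and its elements are supported in one compact
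set.
\end{itemize}

Section~\ref{sect:setting} fixes the setting, and Section~\ref{sect:state}
constructs the state. Section~\ref{sect:propagation} contains the propagation
result, from which Theorem (A) is deduced in Section~\ref{sect:hadamard}.

\section{Dirichlet fields and the Hadamard condition}\label{sect:setting}

\subsection*{The spacetime and its propagators}
By \cite[Theorem 1.1]{AFS} we may take
\[
  \bar M=\R_t\times\bar\Sigma,\qquad g=\beta\de t^2-g_t ,
\]
where $\beta>0$, the metrics $g_t$ are Riemannian, and the level sets of $t$ are
Cauchy surfaces. For compact $K$ the sets $J^\pm(K)$ meet every slab
$t^{-1}[a,b]$ in a compact set. We put $T=\partial_t$, fix a smooth positive
density $\mu$ on $\bar\Sigma$, and define $m>0$ by
$\de\vol_g=\beta m\de t\de\mu$.

The field algebra is defined in terms of the retarded and advanced Dirichlet
propagators, so these belong to the data of Theorem (A). They are the linear
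maps $G_D^\pm\colon\Cinf_c(\bar M)\to\Cinf(\bar M)$ with
\begin{equation}\label{eq:G}
  PG_D^\pm f=f,\qquad G_D^\pm f|_{\partial M}=0,\qquad
  \supp G_D^\pm f\subset J^\pm(\supp f).
\end{equation}
Their existence is the well-posedness of the mixed problem. For compact
$\bar\Sigma$ see \cite[Theorem 24.1.1]{Ho}; finite speed of propagation reduces
the general case to this one, see \cite{GM} and \cite[Section 4]{CS}. We assume
nothing about them beyond \eqref{eq:G}, and we put $G_D=G_D^+-G_D^-$.

Let $u$ be smooth, zero on $\partial M$, compactly supported in every slab, and
zero for $t\ll0$ or for $t\gg0$. By the energy inequality \eqref{eq:energy}
below, $u$ is determined by $Pu$. Hence $G_D$ commutes with complex conjugation
and annihilates $P\Cinf_{D,c}(\bar M)$, where the subscript $D$ indicates
vanishing on $\partial M$.

For $u=G_Df$ and $v=G_Dh$ we have, at every time $t$,
\begin{equation}\label{eq:green}
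  \langle f,G_Dh\rangle=\int_{\bar\Sigma}(v\,\partial_tu-u\,\partial_tv)\,m\de\mu .
\end{equation}
Indeed, $v\nabla u-u\nabla v$ is divergence free and vanishes on $\partial M$,
so the right-hand side is constant in $t$. For large $t$ we may replace $u$ by
$G_D^+f$, and the divergence theorem on the past of the slice gives
\eqref{eq:green}. In particular $\langle f,G_Dh\rangle=-\langle G_Df,h\rangle$.

\subsection*{Quasi-free states}
The Dirichlet field algebra $\mathfrak U(\bar M)$ is the unital $*$-algebra with
generators $\varphi(f)$, linear in $f\in\Cinf_c(\bar M)$, and relations
\[
  \varphi(f)^*=\varphi(\bar f),\qquad
  [\varphi(f),\varphi(h)]=-\im\langle f,G_Dh\rangle,\qquad
  \varphi(Pu)=0\quad\text{for }u\in\Cinf_{D,c}(\bar M).
\]

\begin{definition}
A \emph{one-particle map} is a linear map $\Phi$ from $\Cinf_c(\bar M)$ to a
complex Hilbert space $H$ which vanishes on $P\Cinf_{D,c}(\bar M)$ and satisfies
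\begin{equation}\label{eq:ccr}
  (\Phi(\bar f),\Phi(h))-(\Phi(\bar h),\Phi(f))=-\im\langle f,G_Dh\rangle .
\end{equation}
\end{definition}

Given such a map, the operators $a(\Phi(\bar f))+a^*(\Phi(f))$ represent
$\mathfrak U(\bar M)$ on the symmetric Fock space over $H$. The vacuum $\Omega$
defines a centred quasi-free state with two-point function
$(\Phi(\bar f),\Phi(h))$, whose one-particle distribution
$f\mapsto\varphi(f)\Omega$ is $\Phi$. This state is pure if $\Phi$ maps the
real-valued test functions onto a dense subset of $H$; see
\cite[Appendix A]{KW} and \cite{KM}.

\subsection*{The Hadamard condition}
We recall the definitions of \cite{CS}. Near a boundary point we use coordinates
$(x,y)$ in which $\bar M=\{x\ge0\}$. A $b$-covector
$\zeta=\xi\de x/x+\eta\cdot\de y$ is paired with vector fields tangent to
$\partial M$, which are spanned by $x\partial_x$ and the $\partial_{y^j}$. The
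cone $\tilde V^+\bar M$ is the image of the future causal covectors in the
$b$-cotangent bundle. Over $M$ it is the usual future cone. Over $\partial M$ a
covector is mapped to the $b$-covector with $\xi=0$ and with $\eta$ its
restriction to $T\partial M$.

A scalar distribution $u$ on $\Cinf_c(\bar M)$ is \emph{dual-conormal}, written
$u\in\Ascr'(\bar M)$, if it is continuous for the topologies of the conormal
distributions \cite[Section 18.3]{Ho}. Explicitly, for each $s\in\N$ and for $f$
supported in a fixed compact subset of a chart, $|u(f)|$ must be bounded by a
constant times finitely many norms $\|Bf\|_{\sob^{-s}(\R^n)}$. Here $B$ is a
product of vector fields tangent to $\partial M$, and $Bf$ is extended by zero.
We write $\Phi\in\Ascr'(\bar M;H)$ if $(v,\Phi(\cdot))\in\Ascr'(\bar M)$ for all
$v\in H$.

For such $\Phi$, a nonzero $b$-covector $\zeta_0$ at $q\in\partial M$ lies
outside $\WF_b(\Phi)$ if the following holds for some cutoff $\chi$ equal to $1$
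near $q$ and some $L>0$. The Mellin--Fourier transform
\begin{equation}\label{eq:mellin}
  \Phi\bigl(\chi\,x^{-\im\lambda-1}e^{-\im y\cdot\eta}\bigr)
\end{equation}
is holomorphic near $\operatorname{Im}\lambda=L$, and for $\lambda=\xi+\im L$
its norm decreases rapidly as $(\xi,\eta)\to\infty$ in an open cone containing
$\zeta_0$. At an interior point, with coordinates $z$, one uses
$\Phi(\chi e^{-\im z\cdot\zeta})$ instead. Finally, $\Phi$ is \emph{normally
regular}, written $\Phi\in\Nscr(\bar M;H)$, if it is dual-conormal and $\xi=0$
on the part of $\WF_b(\Phi)$ over $\partial M$.

\begin{definition}\label{def:hadamard}
A centred quasi-free state with one-particle distribution $\Phi$ is
\emph{Dirichlet--Hadamard} if $\Phi\in\Nscr(\bar M;H)$ and
$\WF_b(\Phi)\subset\tilde V^+\bar M$.
\end{definition}

Since $\xi=0$ on $\tilde V^+\bar M$ over the boundary, it is enough to verify
dual-conormality and the inclusion.

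\section{The time-averaged state}\label{sect:state}

Choose a real $\rho\in\Cinf_c(\R)$ with $\int\rho^2\de t=1$, and put
$c=\rho(t)\sqrt m$. For $f\in\Cinf_c(\bar M)$ the function $cG_Df$ is smooth and
compactly supported. We may therefore define
\begin{equation}\label{eq:Phi0}
  \Phi_0(f)(\tau)=\sqrt{2\tau}\;\hat{cG_Df}(-\tau),\qquad \tau>0,
\end{equation}
as an element of $L^2((0,\infty)\times\bar\Sigma,\de\tau\de\mu)$.

\begin{prop}\label{prop:state}
$\Phi_0$ is a one-particle map, and $(\Phi_0(\bar f),\Phi_0(h))$ is given by
\eqref{eq:formula}.
\end{prop}

\begin{proof}
The map vanishes on $P\Cinf_{D,c}(\bar M)$ because $G_D$ does. Put $u=cG_Df$ and
$v=cG_Dh$. Since $c$ and $G_D$ are real,
\[
  (\Phi_0(\bar f),\Phi_0(h))
  =2\int_0^\infty\!\!\int_{\bar\Sigma}\tau\,\hat u(\tau)\hat v(-\tau)\de\mu\de\tau ,
\]
which is \eqref{eq:formula}. Exchanging $f$ and $h$ gives minus the same
integral over $\tau<0$. By Plancherel's theorem the left-hand side of
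\eqref{eq:ccr} is therefore
\[
  2\iint (D_tu)\,v\de\mu\de t=-\im\iint(v\,\partial_tu-u\,\partial_tv)\de\mu\de t .
\]
The terms containing $\partial_tc$ cancel. By \eqref{eq:green}, what remains is
$-\im\int\rho^2\de t\,\langle f,G_Dh\rangle$.
\end{proof}

\begin{lemma}\label{lem:pure}
For every one-particle map $\Phi_0$ there is a one-particle map $\Phi$ which
defines a pure state and satisfies $\|\Phi(f)\|\le\|\Phi_0(f)\|$ for all $f$.
\end{lemma}

\begin{proof}
Consider the Hermitian forms
\[
  s_\pm(f,h)=\tfrac12\bigl[(\Phi_0(f),\Phi_0(h))\pm(\Phi_0(\bar h),\Phi_0(\bar f))\bigr].
\]
Let $\mathcal K$ be the Hilbert space obtained from $s_+$ by dividing out null
vectors and completing. Since $|s_-(f,f)|\le s_+(f,f)$, we have
$s_-(f,h)=(f,Bh)_{\mathcal K}$ for a self-adjoint $B$ with $\|B\|\le1$. Complex
conjugation induces an antiunitary involution $C$ of $\mathcal K$ with $CBC=-B$.
Thus $B_\pm=\max(\pm B,0)$ satisfy $CB_+C=B_-$. Define
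\[
  \Phi(f)=(2B_+)^{1/2}f\in H:=\mathbf 1_{(0,1]}(B)\,\mathcal K .
\]
From $2B_+\le1+B$ we get
$\|\Phi(f)\|^2\le s_+(f,f)+s_-(f,f)=\|\Phi_0(f)\|^2$. In particular $\Phi$
vanishes on $P\Cinf_{D,c}(\bar M)$. Moreover
\[
  (\Phi(f),\Phi(h))-(\Phi(\bar h),\Phi(\bar f))
  =2\,(f,(B_+-B_-)h)_{\mathcal K}=2s_-(f,h),
\]
so $\Phi$ inherits \eqref{eq:ccr} from $\Phi_0$.

For $v\in H$ we have $B_+Cv=CB_-v=0$, and hence
$B_+^{1/2}(v+Cv)=B_+^{1/2}v$. These vectors are dense in $H$, and $v+Cv$ is a
limit of real test functions. So the state is pure.
\end{proof}

\section{Propagation of positive frequency}\label{sect:propagation}

\begin{definition}
A smooth real vector field $X$ on $\bar M$ is \emph{admissible} if it is
timelike, tangent to $\partial M$, satisfies $Xt=1$, and equals $T$ outside a
compact set.
\end{definition}

An admissible field is complete, because it agrees with the complete field $T$
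outside a compact set. Transporting the slice $t=0$ along its flow gives a
product decomposition $\bar M\cong\R\times\bar\Sigma$, with the same time
coordinate, in which $X=\partial_t$. Fourier transforms and convolutions
\emph{along $X$} refer to this decomposition.

\subsection*{The energy estimate}

\begin{lemma}\label{lem:energy}
Let $X$ be admissible, $K$ a compact subset of the slab $t^{-1}[a,b]$, and
$k\ge0$. Let $u$ be a smooth function on the slab which is supported in $K$,
vanishes on $\partial M$, and vanishes near $t=a$ or near $t=b$. Then, with
norms taken over the slab and constants independent of $u$,
\[
  \|X^ku\|_{\sob^1}\lesssim\sum_{j\le k}\|X^jPu\|_{L^2},\qquad
  \|u\|_{\sob^2}\lesssim\|Pu\|_{L^2}+\|XPu\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By symmetry we assume that $u$ vanishes near $t=a$. Let $|w|_j(t)$ be the $L^2$
norm, over the slice at time $t$, of all spacetime derivatives of $w$ of order
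at most $j$. Since $X$ is tangent to $\partial M$, each $w=X^ju$ satisfies the
same hypotheses as $u$. For such $w$ we have two standard inequalities:
\begin{align}
  |w|_1(t)^2&\lesssim\int_a^t|Pw|_0(s)^2\de s,\label{eq:energy}\\
  |w|_2&\lesssim|Pw|_0+|Xw|_1+|w|_1 .\label{eq:elliptic}
\end{align}
The first is the energy inequality \cite[Section 24.1]{Ho}. It follows from the
divergence theorem and Gronwall's lemma, applied to the current
\[
  2\operatorname{Re}(\bar{Xw}\,\nabla w)-g(\nabla\bar w,\nabla w)X+|w|^2X .
\]
This current has no flux through $\partial M$, and its flux density through a
slice is positive definite in $(w,\de w)$. Its divergence is
$O(|Pw|^2+|w|^2+|\de w|^2)$.

For the second, write $P=A(t)+RX$, where $R$ has order one and $A(t)$
differentiates only along $\bar\Sigma$. Up to sign, the principal symbol of
$A(t)$ is $g^{-1}$ restricted to the covectors annihilating $X$, and this is
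definite because $X$ is timelike. So \eqref{eq:elliptic} is the $\sob^2$
estimate for the elliptic Dirichlet problem \cite[Theorem 8.12]{GT}, applied in
finitely many charts and uniformly for $t\in[a,b]$.

Put $E_k=\sum_{j\le k}|X^ju|_1$ and $F_k=\sum_{j\le k}|X^jPu|_0$. We claim that
\[
  |PX^ku|_0\lesssim F_k+E_k .
\]
Indeed, $PX^k=X^kP+\sum_{j<k}Q_jX^j$ with differential operators $Q_j$ of order
at most two. By \eqref{eq:elliptic} and induction on $k$, we have
$|X^ju|_2\lesssim F_j+E_{j+1}$ for $j<k$, which proves the claim. Now
\eqref{eq:energy} gives $E_k(t)^2\lesssim\int_a^t(F_k^2+E_k^2)\de s$, and
Gronwall's lemma yields the first estimate. The second follows from
$|u|_2\lesssim F_0+E_1$.
\end{proof}

\subsection*{The frequency cutoff}
Fix $\psi\in\Cinf_c(-1,1)$ with $\int\hat\psi\de\tau=1$, and put
\[
  \vartheta(\tau)=\int_\tau^\infty\hat\psi(\sigma)\de\sigma .
\]
This function is bounded, tends to $1$ as $\tau\to-\infty$, and decreases
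rapidly as $\tau\to+\infty$. Let $\Pi_X=\vartheta(D_t)$, taken along $X$. It is
convolution with a distribution $\varpi$ on $\R$, and $\vartheta'=-\hat\psi$
says that
\begin{equation}\label{eq:kernel}
  t\,\varpi(t)=-\im(2\pi)^{-1/2}\psi(t).
\end{equation}
In particular $\supp\varpi\subset[-1,1]$. Hence $\Pi_X$ acts on $\Cinf(\bar M)$,
commutes with $X$, preserves vanishing on $\partial M$, and moves supports by at
most one unit of time along the flow.

\begin{lemma}\label{lem:commutator}
Let $Q$ be a differential operator of order $r$ on $\bar M$. If
$\Bcal\subset\Cinf(\bar M)$ is bounded in $\sob^r_\loc$, then
$X^k[Q,\Pi_X]\Bcal$ is bounded in $L^2_\loc$ for every $k$.
\end{lemma}

\begin{proof}
Over a chart of $\bar\Sigma$ write $Q=\sum a_\alpha\partial^\alpha$. The
derivatives $\partial^\alpha$ commute with $\Pi_X$, so it suffices to treat
multiplication by a smooth function $a$. By \eqref{eq:kernel},
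\[
  [a,\Pi_X]w(t)=-\im(2\pi)^{-1/2}\int\frac{a(t)-a(s)}{t-s}\,\psi(t-s)\,w(s)\de s .
\]
The kernel is smooth in $t$, $s$ and the spatial variable, and it vanishes for
$|t-s|\ge1$. We may therefore differentiate in $t$ under the integral as often
as we like.
\end{proof}

\begin{definition}
A set $\Bcal\subset\Cinf(\bar M)$ has \emph{positive frequency along $X$} if
$\Bcal$ and all the sets $X^k\Pi_X\Bcal$, $k\ge0$, are bounded in $L^2_\loc$.
\end{definition}

This property passes to sums and, by Lemma~\ref{lem:commutator} with $r=0$, to
$a\Bcal$ for every smooth $a$. It also passes to $X\Bcal$ if that set is bounded
in $L^2_\loc$.

\subsection*{Propagation}

\begin{theorem}\label{thm:propagation}
Let $\Bcal\subset\Cinf_c(\bar M)$ be bounded in $\sob^1_\comp$. Then the sets
$G_D^\pm\Bcal$ are bounded in $\sob^2_\loc$. If $\Bcal$ has positive frequency
along an admissible field $X$, then so do the sets $G_D^\pm\Bcal$.
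\end{theorem}

\begin{proof}
Let $u=G_D^+h$ with $h\in\Bcal$; the advanced case is symmetric. Both $u$ and
$\Pi_Xu$ vanish on $\partial M$ and before some fixed time. In every slab they
are supported in a compact set independent of $h$. So Lemma~\ref{lem:energy}
applies to both. For $u$ it gives the $\sob^2_\loc$ bound. For $\Pi_Xu$ we use
\[
  P\,\Pi_Xu=\Pi_Xh+[P,\Pi_X]u .
\]
All $X$-derivatives of the right-hand side are bounded in $L^2_\loc$, by
hypothesis and by Lemma~\ref{lem:commutator}. Hence so are all $X$-derivatives
of $\Pi_Xu$.
\end{proof}

For solutions of the homogeneous equation we can also change the vector field.

\begin{corollary}\label{cor:allX}
Let $\Bcal\subset\Cinf_c(\bar M)$ be bounded in $\sob^1_\comp$ and have positive
frequency along $T$. Then $G_D\Bcal$ has positive frequency along every
admissible $X$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:propagation}, $G_D\Bcal$ is bounded in $\sob^2_\loc$ and has
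positive frequency along $T$. Choose $t_0$ such that $X=T$ for $t\ge t_0-3$.
Choose a smooth $\theta(t)$ equal to $0$ for $t\le t_0$ and to $1$ for
$t\ge t_0+1$. For $u\in G_D\Bcal$ put
\[
  h=P(\theta u)=2\beta^{-1}\theta'\,Tu+(\Box_g\theta)\,u .
\]
These functions form a bounded subset of $\sob^1_\comp$ which has positive
frequency along $T$. They are supported in $t\ge t_0$, so
$X^k\Pi_Xh=T^k\Pi_Th$, and they also have positive frequency along $X$. By
uniqueness $G_D^+h=\theta u$ and $G_D^-h=(\theta-1)u$. Thus $u=G_Dh$, and
Theorem~\ref{thm:propagation} applies once more, now with $X$.
\end{proof}

\section{Hadamard states}\label{sect:hadamard}

Two lemmas convert Corollary~\ref{cor:allX} into a bound on the $b$-wave-front
set.

\begin{lemma}\label{lem:cone}
Let $\zeta_0\notin\tilde V^+\bar M$ be a nonzero $b$-covector at $q\in\bar M$.
Then $\zeta_0(X)<0$ for some admissible $X$.
\end{lemma}

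\begin{proof}
A nonzero covector which is nonnegative on all future timelike vectors is future
causal. So, for $q\in M$, there is a vector field $Z$ near $q$ which is future
timelike at $q$ and has $\zeta_0(Z)<0$.

For $q\in\partial M$ write $\zeta_0=(\xi,\eta)$. We look for
\[
  Z=Y^j\partial_{y^j}+s\,x\partial_x
\]
with constant coefficients and with $Y\in T_q\partial M$ future timelike. Such a
field is tangent to $\partial M$ and future timelike at $q$ for every $s\in\R$,
and $\zeta_0(Z)=\eta(Y)+s\xi$. If $\xi\ne0$, we make this negative by the choice
of $s$. If $\xi=0$, then $\eta$ is not a future causal covector of $\partial M$.
Otherwise its extension by zero on the normal would be a future causal covector
of $\bar M$ with image $\zeta_0$. Hence $\eta(Y)<0$ for some $Y$.

In all cases $Z$ is future timelike near $q$. Take a cutoff $0\le\theta\le1$ of
small support which equals $1$ near $q$, and put $X=\theta Z/(Zt)+(1-\theta)T$.
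This is admissible because the future timelike cone is convex.
\end{proof}

In a chart at $q$ we put $\phi_\zeta=\xi\log x+y\cdot\eta$ if $q\in\partial M$,
and $\phi_\zeta=z\cdot\zeta$ if $q\in M$. For admissible $X$ the function
$X\phi_\zeta=\zeta(X)$ is linear in $\zeta$ and smooth up to the boundary.

\begin{lemma}\label{lem:phase}
Let $X$ be admissible with $\zeta_0(X)<0$ at $q$. There are a neighbourhood $U$
of $q$ and an open cone $\Gamma\ni\zeta_0$ with the following property. If
$a\in\Cinf_c(U)$ and $\Bcal$ has positive frequency along $X$, then for every
$N$
\[
  \sup_{u\in\Bcal}|\langle u,ae^{-\im\phi_\zeta}\rangle|=O(|\zeta|^{-N})
  \qquad\text{as }\zeta\to\infty\text{ in }\Gamma .
\]
\end{lemma}

\begin{proof}
Choose $U$, $\Gamma$ and $\eps>0$ such that $X\phi_\zeta\le-2\eps|\zeta|$ on
$U\times\Gamma$. We work in the product decomposition defined by $X$ and put
$f_\zeta=ae^{-\im\phi_\zeta}$. Let $\theta\in\Cinf_c(\bar M)$ satisfy
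$\theta\de t\de\mu=\de\vol_g$ on $\supp a$, and put $w=\theta u$. Then
\[
  \langle u,f_\zeta\rangle
  =\int_\R\int_{\bar\Sigma}\hat w(\tau)\,\hat{f_\zeta}(-\tau)\de\mu\de\tau .
\]
Both $w$ and $f_\zeta$ are bounded in $L^2$, uniformly in $u$ and $\zeta$. By
the Cauchy--Schwarz inequality it suffices to show that, on each side of
$\tau=-\eps|\zeta|$, one of the two factors has rapidly decreasing $L^2$ norm.

The functions $w$ have positive frequency along $X$ and are supported in a fixed
compact set. Hence $\tau^N\vartheta(\tau)\hat w(\tau)$ is bounded in $L^2$.
Since $\vartheta\to1$ at $-\infty$, the $L^2$ norm of $\hat w$ over
$\tau\le-\eps|\zeta|$ is $O(|\zeta|^{-N})$.

For $\tau\ge-\eps|\zeta|$ consider
\[
  \hat{f_\zeta}(-\tau)=(2\pi)^{-1/2}\int a\,e^{\im(\tau t-\phi_\zeta)}\de t
\]
on a flow line in $M$. The $t$-derivative of the phase is at least
$\tau+2\eps|\zeta|\gtrsim|\tau|+|\zeta|$, and its higher $t$-derivatives are
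$O(|\zeta|)$, uniformly in the flow line. Repeated integration by parts gives
$\hat{f_\zeta}(-\tau)=O((|\tau|+|\zeta|)^{-N})$ for every $N$. As the spatial
support is a fixed compact set, this gives the required $L^2$ bound.
\end{proof}

Theorem (A) is contained in the following statement.

\begin{theorem}
Let $\Phi_0$ be given by \eqref{eq:Phi0}, and let $\Phi$ be a one-particle map
with $\|\Phi(f)\|\le\|\Phi_0(f)\|$ for all $f$. Then $\Phi$ defines a
Dirichlet--Hadamard state. In particular, the state \eqref{eq:formula} is
Dirichlet--Hadamard, and so is the pure state obtained from it by
Lemma~\ref{lem:pure}.
\end{theorem}

\begin{proof}
\emph{Step 1: Continuity.} For $f$ supported in a fixed compact set,
Lemma~\ref{lem:energy} with $k=0$ gives
\[
  \|\Phi(f)\|\le\|\Phi_0(f)\|\lesssim\|cG_Df\|_{\sob^1}\lesssim\|f\|_{L^2}.
\]
So $\Phi$ and $\Phi_0$ are distributions. They extend continuously to
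$L^2_\comp$, and the first inequality persists there.

\emph{Step 2: Dual-conormality.} Let $v\in H$. By Step 1,
$(v,\Phi(f))=\langle u,f\rangle$ for some $u\in L^2_\loc(\bar M)$, and $Pu=0$ in
$M$. In an interior chart all vector fields are allowed in the definition of
$\Ascr'$, so the required bound follows from the $L^2$ bound.

The boundary is timelike and hence non-characteristic. Peetre's theorem
\cite[Theorem B.2.9]{Ho} says that an $L^2_\loc$ solution then has the following
property. For every $s\in\N$ and every cutoff $\chi$ in a boundary chart,
$\chi u$ is the restriction to $x>0$ of a function $\tilde u$ with
$\langle D_{x,y}\rangle^s\langle D_y\rangle^{-s}\tilde u\in L^2(\R^n)$, where
$\langle D\rangle=(1+|D|^2)^{1/2}$. Let $f$ be supported where $\chi=1$, and
extend it by zero. Then
\[
  |\langle u,f\rangle|
  \lesssim\|\langle D_{x,y}\rangle^{-s}\langle D_y\rangle^sf\|_{L^2}
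  \lesssim\sum_{|\alpha|\le s}\|\partial_y^\alpha f\|_{\sob^{-s}(\R^n)} .
\]
Thus $\Phi\in\Ascr'(\bar M;H)$.

\emph{Step 3: The two-point function has positive frequency.} Let
$\Lambda=2\max(D_t,0)$, taken along $T$, and put $c_1=c/(\beta m)$. By
\eqref{eq:formula}, Plancherel's theorem and the antisymmetry of $G_D$,
\begin{equation}\label{eq:W}
  (\Phi_0(\bar f),\Phi_0(h))=\langle c_1\Lambda(cG_Df),G_Dh\rangle
  =\langle Wf,h\rangle,\qquad Wf=-G_D\bigl(c_1\Lambda(cG_Df)\bigr).
\end{equation}
Here $c_1\Lambda(cG_Df)\in\Cinf_c(\bar M)$, because $\Lambda$ acts only in $t$
and $c_1$ has compact support in $t$. By Step 1, the equality of the outer terms
extends to $h\in L^2_\comp$.

Let $\Bcal\subset\Cinf_c(\bar M)$ be any set bounded in $\sob^1_\comp$. By
Theorem~\ref{thm:propagation}, $cG_D\Bcal$ is bounded in $\sob^2_\comp$. So
$\Lambda(cG_D\Bcal)$ is bounded in $\sob^1_\loc$. It has positive frequency
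along $T$, since each multiplier $\tau^k\vartheta(\tau)\max(\tau,0)$ is bounded.
Hence $c_1\Lambda(cG_D\Bcal)$ satisfies the hypotheses of
Corollary~\ref{cor:allX}. We conclude that $W\Bcal$ has positive frequency along
every admissible vector field.

\emph{Step 4: The wave-front set.} Let $\zeta_0\notin\tilde V^+\bar M$ be a
nonzero $b$-covector at $q$. Choose $X$ by Lemma~\ref{lem:cone}, then $U$ and
$\Gamma$ by Lemma~\ref{lem:phase}, and then a cutoff $\chi\in\Cinf_c(U)$ equal
to $1$ near $q$. Put $f_\zeta=ae^{-\im\phi_\zeta}$, where $a=x\chi$ if
$q\in\partial M$ and $a=\chi$ if $q\in M$. In both cases $f_\zeta\in\sob^1$ and
$\|f_\zeta\|_{\sob^1}\lesssim1+|\zeta|$.

In the boundary case, the test function in \eqref{eq:mellin} is holomorphic on
$\operatorname{Im}\lambda>1/2$ with values in $L^2$. It is a limit of smooth
functions in $L^2$ together with all its $x\partial_x$- and
$\partial_y$-derivatives, so the conormal and the $L^2$ extensions of $\Phi$
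agree on it. Thus \eqref{eq:mellin} is holomorphic there, and at
$\lambda=\xi+2\im$ it equals $\Phi(f_\zeta)$. In both cases, therefore, it
remains to show that $\|\Phi(f_\zeta)\|$ decreases rapidly in $\Gamma$.

Let $K$ be a compact neighbourhood of $\supp a$, and let $\Bcal$ consist of the
smooth $f$ supported in $K$ with $\|f\|_{\sob^1}\le1$. By Step 3,
Lemma~\ref{lem:phase} applies to $W\Bcal$. With \eqref{eq:W} it gives
\[
  |(\Phi_0(\bar f),\Phi_0(f_\zeta))|\le C_N|\zeta|^{-N}\|f\|_{\sob^1}
\]
for large $\zeta\in\Gamma$ and all smooth $f$ supported in $K$. Letting $f$ tend
to $\bar{f_\zeta}$ in $\sob^1$, we obtain
\[
  \|\Phi(f_\zeta)\|^2\le\|\Phi_0(f_\zeta)\|^2\le C_N'|\zeta|^{1-N}
\]
for every $N$. Hence $\WF_b(\Phi)\subset\tilde V^+\bar M$. Together with Step 2
this gives $\Phi\in\Nscr(\bar M;H)$, and both conditions of
Definition~\ref{def:hadamard} hold.
\end{proof}

\end{document}
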